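\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Hypotheses}{Hypotheses}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\title[Multiple cavities and two electrodes]{UNIQUENESS AND NON-UNIQUENESS OF MULTIPLE
CAVITIES IN IMPEDANCE IMAGING USING TWO ELECTRODES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the determination of several insulating cavities in a disc from the backscatter
data of impedance tomography, i.e. from the voltage read by one dipole electrode travelling
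along the boundary. Hanke, Hyv\"onen and Reusswig proved that these data determine a single
simply connected cavity. We prove that they determine any finite number of cavities, of
arbitrary size and shape, provided these lie in known disjoint simply connected regions, at
most one in each. Without such information uniqueness fails: for every $N$, we construct one
connected cavity and $N$ different cavities with two components, all with analytic boundaries,
that have exactly the same backscatter. On the other hand, a cavity whose boundary contains
no analytic arc is determined among all cavities. This last statement holds also for the
sweep data, where one electrode is fixed and the other moves, whereas sweep data never
determine a cavity with analytic boundary.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{Introduction of the mathematical model}
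The subject of this work is electrical impedance imaging with only two electrodes. A unit
current is driven through a body from one electrode to the other, the required voltage is
recorded, and the experiment is repeated while the electrodes move along the boundary. The
aim is to find the cavities hidden in the body from this one curve of readings. We refer to
\cite{HHR,HHR2,HHH,Hanke,HaHaHy,Hollborn,HS} for the development of this modality. The data,
like the unknown boundary, depend on one variable. No reading provides a Cauchy pair, so the
usual unique continuation argument for cavities does not apply.

Let $\DD$ be the unit disc and $\TT$ its boundary, parametrized by $e^{ix}$. By a
\emph{cavity} we mean a non-empty finite union $K\subset\DD$ of pairwise disjoint closed
Jordan domains with Lipschitz boundaries. These domains are the \emph{components} of $K$, and
we write $\Omega:=\DD\setminus K$. A mean-free current $g$ creates the potential $u=u_K^g$
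solving
\begin{equation}\label{model}
\Delta u=0 \ \text{ in }\Omega,\qquad \partial_\nu u=g \ \text{ on }\TT,\qquad
\partial_\nu u=0 \ \text{ on }\partial K.
\end{equation}
Let $\Lambda_K g:=u|_{\TT}$, modulo constants. The operator $\Lambda_K-\Lambda_\emptyset$ has
a smooth kernel, so that $Q_K(g):=\langle g,(\Lambda_K-\Lambda_\emptyset)g\rangle$ is defined
for every real mean-free distribution $g$. The \emph{backscatter data} \cite{HHR} and the
\emph{sweep data} \cite{HHH} are, respectively,
\begin{equation}\label{data}
b_K(x):=Q_K(\delta_x')\qquad\text{and}\qquad \varsigma_K(x):=Q_K(\delta_x-\delta_0),
\qquad x\in\RR/2\pi\ZZ .
\end{equation}
In the first case the two electrodes are infinitesimally close and move together. In the
second case one of them stays at the point $1\in\TT$.

For smooth $g$, the number $\langle g,\Lambda_Kg\rangle$ is the maximum of
$2\int_\TT gu-\int_\Omega|\nabla u|^2$ over $H^1(\Omega)$. Let $K\subsetneq\tilde K$, where
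$K$ may be empty. Using $u_K^g$ as a competitor for $\tilde K$, and then approximating, we get
\begin{equation}\label{mono}
Q_{\tilde K}(g)-Q_K(g)\ \geq\ \int_{\tilde K\setminus K}|\nabla u_K^g|^2\ >\ 0
\end{equation}
for every non-zero mean-free distribution $g$. In particular, $b_K>0$ for every cavity.

\subsection{Representation of the data}
Consider a compact bordered Riemann surface of genus zero with $m+1$ boundary curves. The set
$\overline\Omega$ is such a surface, with boundary charts given by a conformal map onto a
domain bounded by circles. The double $\Sigma$ of the surface has genus $m$ and carries a
reflection $P\mapsto P^*$. Any $m$ of the boundary curves are the $a$-cycles of a canonical
homology basis. We call a closed form \emph{normalized} if its periods along the boundary
curves vanish.

We use the canonical bidifferential $B(\xi,z)\,d\xi\,dz$ of $\Sigma$, see
\cite[Chapter II]{Fay}. It is symmetric and holomorphic off the diagonal, and $B(\cdot,z)$ is
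the unique normalized meromorphic differential whose only pole is at $z$, with principal part
$d\xi/(\xi-z)^2$. In a local coordinate, we write
\begin{equation}\label{defs}
B(\xi,z)=\frac{1}{(\xi-z)^2}+\frac16\,s(z)+\OO(\xi-z).
\end{equation}
The holomorphic coefficient $s$ is the Bergman projective connection. When needed, a
superscript indicates the coordinate. If $\zeta=f(z)$, then
\begin{equation}\label{law}
s^z=(s^\zeta\circ f)\,f'^2+\{f,z\},\qquad
\{f,z\}:=\Big(\frac{f''}{f'}\Big)'-\frac12\Big(\frac{f''}{f'}\Big)^2 .
\end{equation}
We denote by $B_K$ and $s_K$ these objects for $\overline\Omega$, in the coordinate of the
plane, and we set
\begin{equation}\label{defV}
\widehat B_K(\xi,z):=B_K(\xi,z)-\frac1{(\xi-z)^2},\qquad
V_K(z):=-i(z-1)^2\exp\Big(-\int_1^z\!\!\int_1^z\widehat B_K(\xi,\xi')\,d\xi\,d\xi'\Big).
\end{equation}
Since $\widehat B_K$ is holomorphic and has no periods in $\Omega$, the function $V_K$ is
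single-valued. Both $s_K$ and $V_K$ are holomorphic in $\Omega$ and across $\TT$.

\begin{lemma}\label{LemRep}
With the coordinate $w$ defined by $z=e^{iw}$, we have, for $x\in\RR$,
\begin{equation}\label{rep}
6\pi\,b_K(x)=e^{2ix}s_K(e^{ix})=\frac12-s^w(x),\qquad
V_K(e^{ix})=4ie^{ix}\sin^2\!\Big(\frac x2\Big)\,e^{\pi\varsigma_K(x)} .
\end{equation}
\end{lemma}
\begin{proof}
See Subsection \ref{SubRep}.
\end{proof}

The holomorphic extendibility of the data is known from \cite{HHR2,HHH}. It implies that both
data are determined by their values on any infinite subset of $\RR/2\pi\ZZ$. In the statements
below, it is therefore enough to have equality of the data on such a subset.

\subsection{Statement of the results}
Our first result compares two cavities $K$ and $\tilde K$ under the following conditions.

\begin{Hypotheses}\label{Hyp}
There are pairwise disjoint simply connected domains $U_1,\dots,U_n\subset\DD$ such that:
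\begin{enumerate}
\item $K\cup\tilde K\subset U_1\cup\dots\cup U_n$,
\item each $U_j$ contains at most one component of $K$ and at most one component of $\tilde K$.
\end{enumerate}
\end{Hypotheses}

There is no restriction on the sizes, shapes or mutual distances of the components, and we do
not need to know which of the $U_j$ are occupied.

\begin{theorem}\label{ThmU}
Let $K$ and $\tilde K$ be cavities satisfying Hypotheses \ref{Hyp}. If $b_K=b_{\tilde K}$,
then $K=\tilde K$.
\end{theorem}

\begin{corollary}
At most countably many cavities have the same backscatter data.
\end{corollary}
\begin{proof}
Enclose the components of each cavity, one by one, in disjoint open Jordan polygons with
rational vertices. There are countably many such systems of polygons. By Theorem \ref{ThmU},
two cavities with the same system and the same data coincide.
\end{proof}

The next theorem shows that Hypotheses \ref{Hyp} cannot be removed. The data do not determine
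the number of components, and knowing this number does not restore uniqueness.

\begin{theorem}\label{ThmN}
For every $N\geq1$, there exist pairwise different cavities $K_0,K_1,\dots,K_N$, with
real-analytic boundaries, such that $K_0$ is connected, each of $K_1,\dots,K_N$ has exactly two
components, and
\[
b_{K_0}=b_{K_1}=\dots=b_{K_N}.
\]
\end{theorem}

The last theorem describes the role of analyticity for the two kinds of data.

\begin{theorem}\label{ThmA}
Let $K$ be a cavity.
\begin{enumerate}
\item Assume that $\partial K$ contains no real-analytic arc. If $\tilde K$ is any cavity such
that $b_{\tilde K}=b_K$ or $\varsigma_{\tilde K}=\varsigma_K$, then $\tilde K=K$.
\item Assume that $\partial K$ is real-analytic. Then there is a real-analytic family of
pairwise different cavities $K(t)$, $|t|<t_0$, such that $K(0)=K$ and
$\varsigma_{K(t)}=\varsigma_K$ for all $t$.
\end{enumerate}
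\end{theorem}

\subsection{How the data see the cavities}
The two main theorems rest on the following observations.

\begin{enumerate}
\item The backscatter data determine $s_K$, and hence a third order linear differential
equation. Around each component, this equation has, up to a factor, exactly one single-valued
solution. It is a holomorphic vector field, and the boundary of the component is one of its
closed orbits. Under Hypotheses \ref{Hyp}, this leaves one unknown real number per component.

\item Monotonicity does not fix these numbers, as one component could grow while another one
shrinks. We move all the boundaries simultaneously through the closed orbits. The derivative
of a suitable contour integral of $s_K$ is then minus a sum of squares, whatever the
directions of motion.

\item For the counterexample, we attach a thin conducting channel to an annulus. Its effect on
$s$ is, to leading order, the square of an explicit elliptic function. We absorb this effect
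exactly by changing the coordinate and the modulus of the annulus. The two mouths of the
channel turn out to lie outside the new annulus, which allows us to embed both surfaces in
one disc.
\end{enumerate}

Regarding the earlier literature, the closest result is that of Hanke, Hyv\"onen and Reusswig
\cite{HHR}. They related the backscatter of one insulating cavity to a Schwarzian derivative
and proved the case $n=1$ of Theorem \ref{ThmU} for smooth boundaries. Their erratum shows that
the same statement is false for perfect conductors. For several inclusions, \cite{HHR2,HHH}
give convex sets that localize them, and \cite{Hanke,HS} locate small ones. Reconstruction
methods are studied in \cite{Hollborn}, and a linearized problem with few readings in
\cite{CST}. If both electrodes move independently, the data depend on two variables and
determine the whole Neumann-to-Dirichlet map \cite{HPS}. To our knowledge, uniqueness had
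remained open for backscatter data with more than one component, and for sweep data even with
one component.

We also use some classical tools. Lemma \ref{LemCollar} relies on a special case of the normal
form theory of Hill's equation \cite{LP,BFP}. Lemma \ref{LemVar} is a variational formula of
Hadamard--Rauch type, and Lemma \ref{LemPlumb} is a degeneration formula of the kind found in
\cite{SS,Fay,Yamada}. We prove the versions that we need. The sum of squares in (2) is an
instance of reflection positivity, which is familiar for the stress tensor of a free field.

\medskip
The paper is organized as follows. Sections \ref{SecU}, \ref{SecN} and \ref{SecA} contain the
proofs of Theorems \ref{ThmU}, \ref{ThmN} and \ref{ThmA}. The representation and perturbation
formulas are justified in Section \ref{SecTech}. In Section \ref{SecApp}, we estimate the
position of the mouths of the channel.

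\section{Proof of Theorem \ref{ThmU}}\label{SecU}

We discard the $U_j$ that meet neither cavity. Shrinking the others with the help of Riemann
maps, we may assume that they are analytic Jordan domains with disjoint closures in $\DD$. By
Lemma \ref{LemRep}, $s_K=s_{\tilde K}$ in the component of $\DD\setminus(K\cup\tilde K)$
adjacent to $\TT$. This component contains all the curves $\partial U_j$.

For holomorphic vector fields $v\,\partial_z$, we consider the equation
\begin{equation}\label{third}
v'''+2s\,v'+s'\,v=0 .
\end{equation}
By \eqref{law}, it does not depend on the coordinate. Its local solutions are the linear
combinations of products of two solutions of $\psi''+\frac s2\psi=0$. For each solution,
\[
I(v):=vv''-\tfrac12v'^2+sv^2
\]
is a constant, equal to $s^\zeta$ in any coordinate $\zeta$ in which the field is
$\partial_\zeta$.

\begin{lemma}\label{LemCollar}
Let $D$ be a component of $K$, and let $U\subset\DD$ be a simply connected domain with
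$U\cap K=D$. The single-valued solutions of \eqref{third} in $U\setminus D$, with $s=s_K$, form
a space of dimension one. This space is spanned by a field $v$ such that $I(v)\in\RR$ and
$v\,\partial_z=\partial_\zeta$ near $\partial D$. Here $\zeta$ maps an outer collar of
$\partial D$ conformally onto a cylinder $\{0<\Im\zeta<r\}/2\pi\ZZ$, and extends
homeomorphically so as to map $\partial D$ onto $\{\Im\zeta=0\}$.
\end{lemma}
\begin{proof}
See Subsection \ref{SubCollar}.
\end{proof}

\subsection*{Step 1. The vector fields are real multiples of each other}
Fix $U=U_j$. Near $\partial U$, the equation \eqref{third} is the same for both cavities. Its
space of single-valued solutions there has dimension three if $U$ contains no component, and
dimension one if it contains one. Hence $U$ contains exactly one component $D$ of $K$ and one
component $\tilde D$ of $\tilde K$. Let $v,\zeta$ and $\tilde v,\tilde\zeta$ be given by Lemma
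\ref{LemCollar}, and let $G$ be the component of $U\setminus(D\cup\tilde D)$ adjacent to
$\partial U$. Then
\[
\tilde v=\lambda v\quad\text{in }G,\qquad I(\tilde v)=\lambda^2I(v),
\]
for some $\lambda\in\CC\setminus\{0\}$. We claim that $\lambda$ is real.

In the coordinate $\zeta$, the equation \eqref{third} has constant coefficients. Its monodromy
has the eigenvalues $1$ and $\exp(\pm2\pi i\sqrt{2I(v)})$. Thus $I(v)<0$ if and only if the
monodromy along $\partial U$ has an eigenvalue off the unit circle, and the same is true of
$I(\tilde v)$. If $I(v)\neq0$, it follows that $\lambda^2>0$.

If $I(v)=0$, then at a zero of $v$ we have $v'=0$. Consequently $v''\neq0$, since
$v\not\equiv0$, and $v'''=0$ by \eqref{third}. So $dz/v$ has no residues, and neither has
$dz/\tilde v$. Their integrals along a clockwise loop close to $\partial U$, avoiding the
zeros, can then be computed in the two collars. Both are equal to $2\pi$, which gives
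$\lambda=1$.

\subsection*{Step 2. The components are nested}
Assume that $D\neq\tilde D$. If $\partial G\cap U$ were contained in $D\cap\tilde D$, then $G$
would be open and closed in each of the connected sets $U\setminus D$ and
$U\setminus\tilde D$, and we would have $D=\tilde D$. Exchanging the roles of $D$ and
$\tilde D$ if necessary, we thus find a point of $\partial G$ in
$\partial D\setminus\tilde D$. Let $\gamma$ be the component of $\partial D\setminus\tilde D$
containing this point. A thin one-sided neighborhood of $\gamma$, outside $D$, is connected and
therefore lies in $G$.

Suppose that $\gamma\neq\partial D$. Then $\gamma$ is an open arc that ends on
$\partial\tilde D$, and a terminal subarc lies in the collar of $\tilde D$. On the outer side
of this subarc we have $d\zeta=\lambda\,d\tilde\zeta$. As $\lambda$ is real,
$\Im\zeta-\lambda\Im\tilde\zeta$ is constant there. Hence $\Im\tilde\zeta$ is a positive
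constant on the subarc. This is impossible, because $\Im\tilde\zeta$ tends to zero at its end.

Therefore $\partial D\cap\tilde D=\emptyset$. If $D\cap\tilde D=\emptyset$, then $s_K$ and
$s_{\tilde K}$ agree in $U\setminus(D\cup\tilde D)$ and together define a holomorphic function
in $U$. All the solutions of \eqref{third} would be single-valued, contrary to Lemma
\ref{LemCollar}. We conclude that $\tilde D$ lies in the interior of $D$.

The curves $x\mapsto\zeta^{-1}(x+iy)$ are orbits of $\tilde v/\lambda$, which is holomorphic
near $\partial D$. Letting $y\to0$, we see that $\partial D$ is a non-constant closed orbit of
$\tilde v$. The level curves of $\Im\tilde\zeta$ close to $\partial\tilde D$ are closed orbits
as well. A tangent field has winding number one along a Jordan curve, so, by the argument
principle, $\tilde v$ has no zero in $D\setminus\tilde D$. Thus
$\tilde\zeta=\int dz/\tilde v$ extends to this ring and across $\partial D$. It has period
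$2\pi$, and its imaginary part is constant on each boundary curve. By the maximum principle, it
is a proper map of degree one of the open ring onto a cylinder, hence a conformal map.

\subsection*{Step 3. Moving all the components together}
Let $D_j$ and $\tilde D_j$ be the components in $U_j$, and suppose that
$J:=\{j:\ D_j\neq\tilde D_j\}$ is not empty. For $j\in J$, Step 2 gives a conformal coordinate
$\zeta_j$, modulo $2\pi$, on the ring between $\partial D_j$ and $\partial\tilde D_j$ and
slightly beyond the outer one of these curves. Its imaginary part increases outwards. After
adding a constant,
\[
\partial D_j=\{\Im\zeta_j=0\},\qquad \partial\tilde D_j=\{\Im\zeta_j=t_j\},\qquad
t_j\in\RR\setminus\{0\}.
\]
The numbers $t_j$ may have different signs. We fix a level curve $\Gamma_j$ of $\Im\zeta_j$
slightly outside $D_j\cup\tilde D_j$. Level curves are oriented by increasing $\Re\zeta_j$.

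For $0\leq\tau\leq1$, let $K_\tau$ be obtained from $K$ by replacing $D_j$, for $j\in J$, with
the closed domain bounded by $\{\Im\zeta_j=\tau t_j\}$. It equals $K$ for $\tau=0$ and
$\tilde K$ for $\tau=1$. We write $\Omega_\tau$, $\Sigma_\tau$, $B_\tau$, $s_\tau$ for the
corresponding objects. By reflection, $\zeta_j$ extends to a cylinder in $\Sigma_\tau$
containing both $\Gamma_j$ and $\Gamma_j^*$. On this cylinder, we express all quantities in the
coordinate $\zeta_j$. We set
\[
\mathcal E(\tau):=\sum_{j\in J}t_j\int_{\Gamma_j}s_\tau(\zeta)\,d\zeta .
\]
Since $s_K=s_{\tilde K}$ on every $\Gamma_j$, we have
\begin{equation}\label{ends}
\mathcal E(0)=\mathcal E(1).
\end{equation}

\begin{lemma}\label{LemVar}
The function $\tau\mapsto s_\tau(\zeta)$ is differentiable on $[0,1]$, uniformly for
$\zeta\in\bigcup_j\Gamma_j$, and
\[
\partial_\tau s_\tau(\zeta)=-\frac6\pi\sum_{k\in J}t_k\int_{\Gamma_k^*}B_\tau(\xi,\zeta)^2\,d\xi .
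\]
\end{lemma}
\begin{proof}
See Subsection \ref{SubVar}.
\end{proof}

Let $\mathcal H$ be the Hilbert space of exact, square integrable, holomorphic differentials in
$\Omega_\tau$, and let $(e_p)$ be an orthonormal basis. For $\xi\in\Gamma_k$, the differential
$B_\tau(\cdot,\xi^*)$ belongs to $\mathcal H$. Along $\partial\Omega_\tau$, its complex
conjugate is $B_\tau(\cdot,\xi)$, by the uniqueness of $B_\tau$. If $F$ is holomorphic near
$\overline\Omega_\tau$ in $\Sigma_\tau$, Stokes' formula gives
\[
-2i\iint_{\Omega_\tau}F'\;\overline{B_\tau(\cdot,\xi^*)}\,dA
=\int_{\partial\Omega_\tau}F\,B_\tau(\cdot,\xi)=2\pi i\,F'(\xi).
\]
Such $dF$ are dense in $\mathcal H$, as one sees from Laurent expansions in a circle domain.
Hence $-\pi^{-1}B_\tau(\zeta,\xi^*)$ is the reproducing kernel of $\mathcal H$, i.e.
\[
B_\tau(\zeta,\xi^*)=-\pi\sum_pe_p(\zeta)\,\overline{e_p(\xi)},
\]
with absolute and uniform convergence on $\Gamma_j\times\Gamma_k$. The form $d\xi$ is real
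along level curves. Therefore Lemma \ref{LemVar} yields
\begin{equation}\label{squares}
\mathcal E'(\tau)=-6\pi\sum_{p,q}\big|\mathcal B(e_p,e_q)\big|^2,\qquad
\mathcal B(e,\tilde e):=\sum_{j\in J}t_j\int_{\Gamma_j}e(\zeta)\,\tilde e(\zeta)\,d\zeta .
\end{equation}

It remains to show that the bounded bilinear form $\mathcal B$ is not zero. Assume that it is,
and return to the coordinate of the plane, with $v_j:=dz/d\zeta_j$. For
$z_0\notin\overline\Omega_\tau$, the differentials $dz$ and $dz/(z-z_0)^2$ belong to
$\mathcal H$, and then
\[
\sum_{j\in J}t_j\int_{\Gamma_j}\frac{v_j(z)}{(z-z_0)^2}\,dz=0 .
\]
The left hand side is holomorphic in $z_0\in\CC\setminus\bigcup_j\Gamma_j$. Every component of
this set meets $\CC\setminus\overline\Omega_\tau$, so it vanishes identically. Its jump across
$\Gamma_j$ is $\pm2\pi i\,t_jv_j'$. Thus $v_j$ is a non-zero constant, which cannot be tangent
to a closed curve.

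We have proved that $\mathcal E'<0$ on $[0,1]$, which contradicts \eqref{ends}. Hence $J$ is
empty and $K=\tilde K$. \qed

\section{Proof of Theorem \ref{ThmN}}\label{SecN}

\subsection*{Step 1. An annulus with a thin channel}
We use the coordinate $w\in\CC/2\pi\ZZ$, and identify $\{\Im w\geq0\}\cup\{i\infty\}$ with
$\overline\DD$ through $z=e^{iw}$. The double of the annulus $A_\ell:=\{0<\Im w<\ell\}$ is the
torus $\CC/(2\pi\ZZ+2i\ell\ZZ)$. Let $Z$ be the logarithmic derivative of
$u\mapsto\theta_1(u/2)$, where $\theta_1$ is the Jacobi theta function with nome $e^{-\ell}$.
It is odd and $2\pi$-periodic, and $Z(u+2i\ell)=Z(u)-i$. With $q:=e^{-2\ell}$, we have the
classical expansions
\begin{equation}\label{Z}
Z(u)=\frac12\cot\frac u2+2\sum_{n\geq1}\frac{q^n\sin nu}{1-q^n},\qquad
Z(x-i\ell)=\frac i2+\sum_{n\geq1}\frac{\sin nx}{\sinh n\ell},
\end{equation}
for $|\Im u|<2\ell$ and $x\in\RR$. The bidifferential of $A_\ell$ is $-Z'(\xi-w)$. So its
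projective connection is the constant
\begin{equation}\label{cl}
c(\ell)=\frac12-12\sum_{n\geq1}\frac{nq^n}{1-q^n}<\frac12,\qquad\text{with}\quad
c'(\ell)=6\sum_{n\geq1}\frac{n^2}{\sinh^2n\ell}>0 .
\end{equation}
We fix $\alpha:=\pi/(4N)$ and a large $\ell$, to be chosen in Lemma \ref{LemProfile}. All
constants may depend on $\alpha$ and $\ell$. We set
\[
p_\pm:=\pm\alpha+i\ell,\qquad \omega(w):=Z(w-p_-)-Z(w-p_+).
\]
The function $\omega$ is even and elliptic, and it is real on the lines $\Im w=0$ and
$\Im w=\ell$. Denoting by $\langle\cdot\rangle$ the mean over the real period, we get from
\eqref{Z}
\begin{equation}\label{mean}
\langle\omega\rangle=0,\qquad
\langle\omega^2\rangle=2\sum_{n\geq1}\frac{\sin^2n\alpha}{\sinh^2n\ell}.
\end{equation}

For small $a>0$, we remove from $\overline A_\ell$ the two half-discs $|w-p_\pm|<a$, and we
identify the two semicircles by
\begin{equation}\label{plumb}
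(w-p_-)(w'-p_+)=-a^2 .
\end{equation}
The resulting bordered surface $X_a$ has three boundary curves and Euler characteristic $-1$,
hence genus zero. Its double $\Sigma_a$ is the torus without the two discs, glued by
\eqref{plumb}. Let $s_a$ be its projective connection in the coordinate $w$, and let $d(w)$ be
the distance from $w$ to $\{p_-,p_+\}$ in the torus.

\begin{lemma}\label{LemPlumb}
There is a real constant $L_0$ such that, with $\eta:=6/(2\log(1/a)+L_0)$,
\[
s_a(w)=c(\ell)+\eta\,\omega(w)^2+\OO\big(a\,d(w)^{-3}\big)\qquad\text{for } d(w)\geq4a .
\]
\end{lemma}
\begin{proof}
See Subsection \ref{SubPlumb}.
\end{proof}

\subsection*{Step 2. A coordinate in which the channel is not seen}
Since $2c(\ell)<1$, there is a unique $2\pi$-periodic function $\chi$ on $\RR$ such that
\begin{equation}\label{chi}
\chi'''+2c(\ell)\,\chi'=\omega^2-\langle\omega^2\rangle,\qquad\chi(0)=0.
\end{equation}
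It is real and odd. We continue it holomorphically along vertical segments that avoid $p_\pm$.
From \eqref{chi} we get $|\chi'(w)|\leq C(1+|\log(\ell-\Im w)|)$ in $A_\ell$, so $\chi$ is
continuous on $\overline A_\ell$. We define
\[
h(x):=\Im\chi(x+i\ell),\qquad \ell_1:=\frac{\langle\omega^2\rangle}{c'(\ell)} .
\]
The function $h$ is even. We also introduce the cylinder with two small notches
\[
W:=\{0\leq\Im w\leq\ell+\eta^2\}\setminus\bigcup_\pm
\{|\Re(w-p_\pm)|<\eta^2,\ \Im w>\ell-\eta^2\}.
\]
As $a$ is exponentially small in $1/\eta$, we may regard $W$ as a subset of $\Sigma_a$.

\begin{lemma}\label{LemDev}
For small $a$, there are a number $\tilde\ell=\ell+\eta\ell_1+\OO(\eta^2)$ and a function $f$,
holomorphic near $W$ and real on $\RR$, such that $f(w+2\pi)=f(w)+2\pi$ and
\begin{equation}\label{dev}
\{f,w\}+c(\tilde\ell)\,f'^2=s_a .
\end{equation}
Moreover, $f(w)=w+\eta\chi(w)+\OO(\eta^2)$ and $f'(w)=1+o(1)$, uniformly in $W$.
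\end{lemma}
\begin{proof}
See Subsection \ref{SubDev}.
\end{proof}

By \eqref{law}, the identity \eqref{dev} means that, in the coordinate $f$, the surface $X_a$
has exactly the same projective connection as the annulus $A_{\tilde\ell}$. To compare their
positions, we need the following lemma.

\begin{lemma}\label{LemProfile}
If $\ell$ is large enough, then
\[
h(\alpha)>\ell_1\qquad\text{and}\qquad h(\alpha)>\max_{3\alpha/2\leq|x|\leq\pi}h(x).
\]
\end{lemma}
\begin{proof}
See Section \ref{SecApp}.
\end{proof}

\subsection*{Step 3. Smooth embeddings}
We write $X_a=S\cup R$. Here $S:=W\cap\overline A_\ell$, and $R$ is a closed band attached to
$S$ along the rims $E_\pm$ of the two notches. Any two points $w,w'$ of the periodic lift of
$W$ are joined in it by a path of length at most $C|w-w'|$, with $C$ independent of $a$. Hence
$f(w)-w$ has Lipschitz constant $o(1)$ on $W$. This has three consequences for small $a$:
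\begin{enumerate}
\item $f$ embeds a neighborhood of $S$ in $\CC/2\pi\ZZ$,
\item $\Im f$ increases along the vertical segments of $W$,
\item the upward vertical rays from the points $f(p_\pm-i\eta^2)$ do not meet $f(S)$ again.
\end{enumerate}
For (3), note that $W$ omits a cone of fixed opening above each point $p_\pm-i\eta^2$.

We join the two rays at the height $\ell+1$ by the horizontal segment that crosses $\Re w=0$,
and we round the corners. This gives an arc $\gamma$ from $f(E_-)$ to $f(E_+)$. We extend $f$
to an orientation preserving smooth embedding of a thin neighborhood of the union of $S$ and a
core arc of $R$, which sends the core arc to $\gamma$. We then precompose it with an embedding
that is the identity near $S$ and compresses $R$ into this thin neighborhood. The result is an
orientation preserving smooth embedding $F$ of a neighborhood of $X_a$ in $\Sigma_a$. It is
equal to $f$ near $S$, and $F(R)$ lies as close as we wish to $f(E_-)\cup\gamma\cup f(E_+)$. In
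particular, by Lemma \ref{LemDev} and the continuity of $\chi$, we can arrange that
\begin{equation}\label{arch}
|\Re F|\leq\alpha+o(1),\qquad \Im F\geq\ell+\eta\,h(\alpha)-o(\eta)\qquad\text{on }R .
\end{equation}

Let $F_j:=F+2\pi j/N$, for $j=1,\dots,N$. We claim that, for small $a$,
\begin{equation}\label{disj}
F_j(R)\cap\overline A_{\tilde\ell}=\emptyset,\qquad
F_j(R)\cap F_k(X_a)=\emptyset\quad\text{for }k\neq j .
\end{equation}
The first relation follows from \eqref{arch} and $h(\alpha)>\ell_1$. For the second one, we
may take $F_k=F$, by a rotation. Since $2\pi/N=8\alpha$, the real parts of the points of
$F_j(R)$ are at distance at least $2\alpha$ from $2\pi\ZZ$. No point of $F(R)$ has this
property. If $f(x+iy)\in f(S)$ has it, with $|x|\leq\pi$, then $|x|\geq3\alpha/2$ and
\[
\Im f(x+iy)\leq\Im f(x+i\ell)=\ell+\eta\,h(x)+\OO(\eta^2).
\]
By Lemma \ref{LemProfile} and \eqref{arch}, this point is lower than all the points of
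$F_j(R)$. This proves \eqref{disj}. From now on, $a$ is fixed.

\subsection*{Step 4. One conformal structure for all the embeddings}
Let $\mu_j$ be the Beltrami coefficient of $F_j^{-1}$. It is smooth near $F_j(X_a)$, satisfies
$|\mu_j|<1$, and vanishes near $F_j(S)$. By \eqref{disj}, we can choose smooth functions
$0\leq\kappa_j\leq1$, with pairwise disjoint compact supports in $\DD$, such that $\kappa_j=1$
near $F_j(R)$. We take the support of $\kappa_j$ inside the domain of $\mu_j$, and disjoint
from $\overline A_{\tilde\ell}$ and from $F_k(X_a)$ for $k\neq j$. Then
$\mu:=\sum_j\kappa_j\mu_j$ is smooth, $\sup|\mu|<1$, and
\[
\mu=0\ \text{ near }\overline A_{\tilde\ell},\qquad
\mu=\mu_j\ \text{ near }F_j(X_a),\quad j=1,\dots,N .
\]
By the solvability of the Beltrami equation \cite{AB}, there is an orientation preserving
diffeomorphism $\Phi$ of $\overline\DD$ with coefficient $\mu$. It extends conformally across
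$\TT$ by reflection. So $\Phi$ is a conformal embedding near $\overline A_{\tilde\ell}$, and
each $\Phi\circ F_j$ is a conformal embedding near $X_a$. We set
\[
K_0:=\DD\setminus\Phi(A_{\tilde\ell}),\qquad
K_j:=\DD\setminus\Phi\big(F_j(X_a\setminus\partial X_a)\big),\quad j=1,\dots,N .
\]
These are cavities with real-analytic boundaries. The first one is connected and the others
have two components. They are pairwise different because, by \eqref{disj}, the interior of
$\Phi(F_j(R))$ is disjoint from $K_j$ and contained in all the other cavities.

Finally, take $\Phi^{-1}$, with values in $\CC/2\pi\ZZ$, as a coordinate near $\TT$. By
\eqref{cl} and \eqref{dev}, each of the domains $\DD\setminus K_j$, $0\leq j\leq N$, has the
projective connection $c(\tilde\ell)$ in this coordinate. By \eqref{law}, all the $s_{K_j}$
agree on $\TT$, and Lemma \ref{LemRep} gives $b_{K_0}=\dots=b_{K_N}$. \qed

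\section{Proof of Theorem \ref{ThmA}}\label{SecA}

We first record how $V_K$ transforms. Let $\phi$ map $\DD\setminus K$ conformally onto
$\DD\setminus K^\sharp$, with $\phi(\TT)=\TT$ and $\phi(1)=1$. The conformal invariance of $B$
gives
\[
\widehat B_K(\xi,z)=\widehat B_{K^\sharp}(\phi(\xi),\phi(z))\,\phi'(\xi)\phi'(z)
+\partial_\xi\partial_z\log\frac{\phi(\xi)-\phi(z)}{\xi-z}.
\]
Integrating in both variables, we obtain from \eqref{defV}
\begin{equation}\label{Vlaw}
V_{K^\sharp}(\phi(z))=\phi'(1)\,\phi'(z)\,V_K(z).
\end{equation}
When $\partial K^\sharp$ is analytic, $V_{K^\sharp}$ is holomorphic and has no zero near
$\partial K^\sharp$. Choosing for $K^\sharp$ a union of discs, we deduce that, for every cavity,
$V_K\,\partial_z$ extends across $\partial K$, in the double, as a holomorphic vector field
without zeros.

\medskip
\noindent(1) Let $G$ be the component of $\DD\setminus(K\cup\tilde K)$ adjacent to $\TT$. By
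Lemma \ref{LemRep}, we have $s_K=s_{\tilde K}$ in $G$, or $V_K=V_{\tilde K}$ in $G$. Suppose
that $\partial G$ contains a point $z_0\in\partial K\setminus\tilde K$. Let $\xi$ be a
coordinate of the double of $\Omega$ at $z_0$ that is real on $\partial K$. We choose univalent
holomorphic functions $P$ near $\xi(z_0)$ and $\tilde P$ near $z_0$ such that
\[
\{P,\xi\}=s_K^\xi,\quad\{\tilde P,z\}=s_{\tilde K},\qquad\text{respectively}\qquad
dP(V_K\partial_z)=1,\quad \tilde P'\,V_{\tilde K}=1 .
\]
A one-sided neighborhood of $z_0$ lies in $G$. There we have $P\circ\xi=T\circ\tilde P$, where
$T$ is a M\"obius map in the first case and a translation in the second. Thus
$\xi=P^{-1}\circ T\circ\tilde P$ extends conformally to a full neighborhood of $z_0$ in the
plane. Then $\partial K$ is analytic near $z_0$, contrary to the assumption.

It follows that $\partial G\cap\DD\subset\tilde K$. As $\DD\setminus\tilde K$ is connected, it
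is equal to $G$, and so $K\subset\tilde K$. By \eqref{mono}, the equality of the data forces
$K=\tilde K$.

\medskip
\noindent(2) Here $V_K$ is holomorphic near $\overline\Omega$. By \eqref{rep}, it is tangent
to $\TT$, and its only zero on $\TT$ is a double zero at $1$. For small real $t$, its flow
$\phi_t$ is conformal near $\overline\Omega$ and satisfies
\[
\phi_t(\TT)=\TT,\qquad\phi_t(1)=1,\qquad\phi_t'(1)=1,\qquad\phi_t'\,V_K=V_K\circ\phi_t .
\]
We set $K(t):=\DD\setminus\phi_t(\Omega)$. By \eqref{Vlaw}, $V_{K(t)}=V_K$ on $\TT$. Hence
$\varsigma_{K(t)}=\varsigma_K$.

If $K(t)=K(t')$, then $\phi_{t'}^{-1}\circ\phi_t$ is a conformal automorphism of $\Omega$
preserving $\TT$. It preserves the harmonic function equal to $1$ on $\TT$ and to $0$ on
$\partial K$, and therefore also its flux, which is a positive density on $\TT$. Since it fixes
the point $1$, it is the identity on $\TT$. But on $\TT$ it is equal to $\phi_{t-t'}$, which
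has no other fixed point when $t\neq t'$. Thus $t=t'$. \qed

\section{Representation and perturbation formulas}\label{SecTech}

\subsection{Proof of Lemma \ref{LemRep}}\label{SubRep}
We use the coordinate $w$ near $\TT$, and fix $y\in\RR$. By its uniqueness, $B(\cdot,y)$ is
invariant under reflection followed by complex conjugation. So it is real along the boundary
curves. Being normalized, it has a single-valued primitive $F_y$ in $\Omega$, and $\Im F_y$ is
locally constant on the boundary away from the pole.

Consequently, $u_y:=-\pi^{-1}\Re F_y$ satisfies the homogeneous Neumann condition away from
$e^{iy}$. On $\partial K$ this holds in the weak sense, by the conformal invariance of the
Dirichlet integral. When $K$ is empty, the same construction gives, up to a constant,
\[
u_y^0=\partial_y\Big(-\frac1\pi\log|z-e^{iy}|\Big),
\]
which is the potential of the current $\partial_y\delta_y$. The difference $u_y-u_y^0$ is smooth
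up to $\TT$ and has zero normal derivative there. Hence $u_y$ solves \eqref{model} with
$g=\partial_y\delta_y$. If $k(x,y)$ denotes the mixed second derivative of the kernel of
$\Lambda_K-\Lambda_\emptyset$, we obtain
\[
k(x,y)=\partial_x(u_y-u_y^0)(e^{ix})=\frac1\pi\,e^{i(x+y)}\,\widehat B_K(e^{ix},e^{iy}).
\]
Now $b_K(x)=k(x,x)$ and $\varsigma_K(x)=\int_0^x\!\int_0^xk$. Together with \eqref{law} and
$\{e^{iw},w\}=\frac12$, this gives \eqref{rep}. \qed

\subsection{Proof of Lemma \ref{LemCollar}}\label{SubCollar}
Let $\phi$ be a Riemann map of $(\CC\cup\{\infty\})\setminus D$ onto $\DD$, and define $w$ by
$e^{iw}=\phi(z)$. The set $\DD\setminus\phi(\Omega)$ is a cavity. It is not empty, since it
contains the image of the exterior of $\DD$. Applying Lemma \ref{LemRep} and \eqref{mono} to
this cavity, we find that $s=s^w$ is real-analytic and $2\pi$-periodic on $\RR$, with
$s<\frac12$.

Let $M\in SL_2(\RR)$ be the monodromy of $\psi''+\frac s2\psi=0$. A real eigenvector $\psi$ of
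$M$ has no real zero. Indeed, if $\psi(x_0)=0$, then $\psi(x_0+2\pi)=0$ and
\[
\int_{x_0}^{x_0+2\pi}\psi'^2=\int_{x_0}^{x_0+2\pi}\frac s2\,\psi^2
<\frac14\int_{x_0}^{x_0+2\pi}\psi^2,
\]
which contradicts Wirtinger's inequality. In particular $M\neq\pm\mathrm{Id}$. So the fixed
vectors of the symmetric square of $M$, i.e. the periodic solutions of \eqref{third}, form a
space of dimension one.

This space contains a positive function $v$. If $|\operatorname{tr}M|<2$, we take $v=|\psi|^2$
for a complex eigenvector $\psi$, which has no real zero because $\psi$ and $\bar\psi$ are
independent. If $|\operatorname{tr}M|\geq2$, we take $v=\pm\psi_+\psi_-$, where $\psi_\pm$ are
real eigenvectors for the two eigenvalues, with $\psi_+=\psi_-$ if these coincide.

We normalize $v$ by $\int_0^{2\pi}dx/v=2\pi$, and set $\zeta:=\int_0^w dw/v$ in a thin strip.
Then $v$ and $\zeta$ have the stated properties. Finally, \eqref{third} is linear, and a loop
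close to $\partial D$ generates the fundamental group of $U\setminus D$. Hence the periodic
solutions are exactly those that continue to single-valued solutions in $U\setminus D$. \qed

\subsection{Proof of Lemma \ref{LemVar}}\label{SubVar}
We start with two identities on a double $\Sigma$. By Riemann's bilinear relations,
$\iint_\Sigma\beta_1\wedge\beta_2=0$ for any two smooth, closed, normalized forms. Let $\beta$
be such a form. Taking $\beta_1=\beta$ and $\beta_2=\bar\beta$, we get
\begin{equation}\label{iso}
\|\beta^{1,0}\|_{L^2(\Sigma)}=\|\beta^{0,1}\|_{L^2(\Sigma)} .
\end{equation}
Assume in addition that $\beta$ is holomorphic near a point $\zeta$. Take $\beta_2=\beta$ and
$\beta_1=B(\cdot,\zeta)+d\big(\kappa/(\xi-\zeta)\big)$, where $\kappa$ is a cut-off function
equal to $1$ near $\zeta$ and supported where $\beta$ is holomorphic. The Cauchy--Pompeiu
formula then gives, for the coefficients of the forms,
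\begin{equation}\label{repro}
\beta(\zeta)=-\frac1\pi\iint_\Sigma B(\xi,\zeta)\,\beta^{0,1}(\xi)\,dA(\xi).
\end{equation}

Now let $\tau,\tau+\epsilon\in[0,1]$. Near the $k$-th moving curve, we use the coordinate
$\xi=x+iy=\zeta_k-i\tau t_k$ on $\Sigma_\tau$, and the coordinate
$\zeta_k-i(\tau+\epsilon)t_k$ on $\Sigma_{\tau+\epsilon}$. Fix $r>0$ so small that $\Gamma_k$
lies in $\{y>2r\}$. Let $\theta$ be a smooth odd function equal to $1$ for $y\geq r$. For small
$\epsilon$, the formula
\[
H(x+iy):=x+i\big(y-\epsilon\,t_k\,\theta(y)\big)
\]
and the identity elsewhere, on both sheets, define a diffeomorphism
$H:\Sigma_\tau\to\Sigma_{\tau+\epsilon}$ that preserves the boundary curves. Its Beltrami
coefficient is $\nu=\frac12\epsilon\,t_k\,\theta'(y)+\OO(\epsilon^2)$, and is supported in the
cylinders $|y|\leq r$.

For $\zeta\in\Gamma_j$, the form $\beta:=H^*B_{\tau+\epsilon}(\cdot,\zeta)-B_\tau(\cdot,\zeta)$
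is smooth, closed and normalized. It satisfies
\[
\beta(\zeta)=\tfrac16\big(s_{\tau+\epsilon}(\zeta)-s_\tau(\zeta)\big),\qquad
\beta^{0,1}=\nu\,\big(B_\tau(\cdot,\zeta)+\beta^{1,0}\big).
\]
By \eqref{iso}, $\|\beta^{1,0}\|_{L^2}=\OO(\epsilon)$. Hence
$\beta^{0,1}=\frac12\epsilon\,t_k\,\theta'\,B_\tau(\cdot,\zeta)+\OO(\epsilon^2)$ in $L^2$ of
the $k$-th cylinder, and \eqref{repro} gives
\[
s_{\tau+\epsilon}(\zeta)-s_\tau(\zeta)=-\frac{3\epsilon}{\pi}\sum_{k\in J}t_k
\int_{-r}^r\theta'(y)\int_0^{2\pi}B_\tau(x+iy,\zeta)^2\,dx\,dy+\OO(\epsilon^2),
\]
uniformly in $\zeta$. By Cauchy's theorem, the inner integral is equal to the integral along
$\Gamma_k^*$. Since $\int\theta'=2$, the lemma follows. \qed

\subsection{Proof of Lemma \ref{LemPlumb}}\label{SubPlumb}
We define the real numbers
\[
L_0:=\lim_{r\to0}\Big(\int_{p_-+r}^{p_+-r}\omega(\xi)\,d\xi-2\log\frac1r\Big),\qquad
L:=2\log\frac1a+L_0 .
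\]
Fix $w$ with $d:=d(w)\geq4a$. On the torus, we consider
\[
\vartheta:=\big(-Z'(\xi-w)+\lambda\,\omega(\xi)\big)\,d\xi,\qquad\lambda:=\frac{\omega(w)}{L}.
\]
In the discs $|\xi-p_\pm|\leq2a$, we have
\[
\vartheta=\mp\lambda\,\frac{d\xi}{\xi-p_\pm}+d\varphi_\pm,\qquad
\varphi_\pm(p_\pm)=0,\qquad|\varphi_\pm'|\leq Cd^{-2},
\]
with $\varphi_\pm$ holomorphic. Let $\tilde\vartheta$ be obtained by replacing $\varphi_\pm$
with $\kappa(|\xi-p_\pm|/a)\,\varphi_\pm$, where $\kappa$ is smooth, equal to $0$ on
$[0,3/2]$ and equal to $1$ near $[2,\infty)$. The two polar parts correspond to each other under
\eqref{plumb}. So $\tilde\vartheta$ is a smooth closed form on $\Sigma_a\setminus\{w\}$, and
$\|\tilde\vartheta^{0,1}\|_{L^2}\leq Ca\,d^{-2}$.

The form $\tilde\vartheta$ has no residue at $w$, and its period along $\Im\xi=0$ vanishes by
\eqref{mean}. Its period along the boundary curve $[p_-+a,p_+-a]$ is
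\[
-\int_{p_-}^{p_+}Z'(\xi-w)\,d\xi+\lambda L=-\omega(w)+\lambda L=0 .
\]
The third boundary period is determined by these two. Therefore, if $B_a$ is the bidifferential
of $\Sigma_a$, the form $\beta:=B_a(\cdot,w)-\tilde\vartheta$ is smooth, closed and normalized.
By \eqref{iso}, $\|\beta\|_{L^2}\leq Ca\,d^{-2}$. It is holomorphic in a disc around $w$ of
radius comparable to $d$, so the mean value inequality gives $|\beta(w)|\leq Ca\,d^{-3}$.
Finally,
\[
6\beta(w)=s_a(w)-c(\ell)-\frac6L\,\omega(w)^2 ,
\]
and the lemma is proved. \qed

\subsection{Proof of Lemma \ref{LemDev}}\label{SubDev}
We write $c:=c(\ell)$. By Lemma \ref{LemPlumb}, $s_a=c+\eta\omega^2+\OO(\eta^2)$ in $W$.
Moreover, $s_a$ is real on $\RR$. With $f'=e^Y$, we have to solve
\begin{equation}\label{ODE}
Y''-\tfrac12Y'^2+\tilde c\,e^{2Y}=s_a,\qquad\langle e^Y\rangle=1 .
\end{equation}
The left hand sides define a smooth map of $(Y,\tilde c)$, from
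$C^2(\RR/2\pi\ZZ;\RR)\times\RR$ to $C^0(\RR/2\pi\ZZ;\RR)\times\RR$. Its derivative at $(0,c)$
is
\[
(\dot Y,\dot c)\longmapsto\big(\dot Y''+2c\dot Y+\dot c,\ \langle\dot Y\rangle\big),
\]
which is invertible because $2c<1$. The inverse function theorem and \eqref{chi} give a real
solution with
\[
Y=\eta\chi'+\OO(\eta^2)\ \text{ in }C^2(\RR/2\pi\ZZ),\qquad
\tilde c=c+\eta\langle\omega^2\rangle+\OO(\eta^2).
\]
By \eqref{cl}, $\tilde c=c(\tilde\ell)$ with $\tilde\ell=\ell+\eta\ell_1+\OO(\eta^2)$.

Every point of $W$ is joined to $\RR$ by a vertical segment in $W$. As a solution of the
holomorphic equation \eqref{ODE}, $Y$ continues along these segments as long as $Y$ and $Y'$
stay bounded. Let $\rho:=\ell+2\eta^2-\Im w$. In $W$ we have $\rho\geq\eta^2$ and
$d(w)\geq\rho/3$. Thus, by \eqref{chi},
\[
|\omega|+|\chi''|\leq C\rho^{-1},\qquad|\chi'|\leq C(1+|\log\rho|).
\]
Put $E:=Y-\eta\chi'$. As long as $|E|\leq\eta$ and $|E'|\leq\eta/\rho$, the equations
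\eqref{ODE} and \eqref{chi} imply
\[
E''+2cE=\OO(\eta^2\rho^{-2}).
\]
The Cauchy data of $E$ on $\RR$ are $\OO(\eta^2)$. Variation of constants along the segment
then gives
\[
|E'|\leq C\eta^2\rho^{-1},\qquad|E|\leq C\eta^2(1+|\log\rho|).
\]
For small $\eta$, these bounds are strictly better than the assumed ones, so they hold in all
of $W$. It follows that
\[
e^Y=1+\eta\chi'+\OO\big(\eta^2(1+|\log\rho|)^2\big)=1+\OO\big(\eta\log(1/\eta)\big).
\]
Since $\log^2\rho$ is integrable, $f(w):=\int_0^we^Y$ has all the required properties. \qed

\section{Appendix. Estimation of the position of the mouths of the channel}\label{SecApp}

We prove Lemma \ref{LemProfile}. The function $h$ is even. It has mean zero, since the mean of
$\chi$ over a horizontal period does not depend on the height. Near the poles,
\[
\omega(w)^2=\frac1{(w-p_\pm)^2}\mp\frac{2Z(2\alpha)}{w-p_\pm}+\OO(1),
\]
and $\omega$ is real on the rest of the line $\Im w=\ell$. We take the imaginary part of the
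boundary value of \eqref{chi} on this line. Using $\Im(x-i0)^{-1}=\pi\delta_0$, we obtain
\[
h'''+2c(\ell)\,h'=-\pi\big(\delta_{-\alpha}'+\delta_\alpha'\big)
+2\pi Z(2\alpha)\big(\delta_{-\alpha}-\delta_\alpha\big).
\]
Therefore
\[
h(x)=\sum_{n\geq1}h_n\cos nx,\qquad
h_n=\frac{2\cos n\alpha-4Z(2\alpha)\,n^{-1}\sin n\alpha}{n^2-2c(\ell)} .
\]

Let $\ell\to\infty$. By \eqref{Z} and \eqref{cl},
\[
Z(2\alpha)=\tfrac12\cot\alpha+2q\sin2\alpha+\OO(q^2),\qquad 2c(\ell)=1-24q+\OO(q^2).
\]
For $n=1$, the numerator and the denominator of $h_n$ are both of order $q$, and
\[
h_1\longrightarrow-\tfrac23\sin^2\alpha\cos\alpha .
\]
For $n\geq2$, we have $|h_n|\leq Cn^{-2}$ uniformly for large $\ell$. So $h$ converges
uniformly to
\[
h_\infty(x)=-\tfrac23\sin^2\alpha\cos\alpha\cos x+T'(x+\alpha)+T'(x-\alpha)
-\cot\alpha\,\big(T(x+\alpha)-T(x-\alpha)\big),
\]
where
\[
T(t):=\sum_{n\geq2}\frac{\sin nt}{n(n^2-1)}=\frac34\sin t-\frac{\pi-t}2\,(1-\cos t)
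\qquad\text{for }0\leq t\leq2\pi .
\]
For $\alpha\leq x\leq2\pi-\alpha$, the terms containing $\pi-x$ cancel, and we find
\[
h_\infty(x)=1-\alpha\cot\alpha+
\Big(\frac{\alpha}{\sin\alpha}-\cos\alpha-\frac23\sin^2\alpha\cos\alpha\Big)\cos x .
\]
The coefficient of $\cos x$ is equal to
\[
\frac{8}{3\sin\alpha}\int_0^\alpha\sin^4t\,dt>0 ,
\]
so $h_\infty$ is strictly decreasing on $[\alpha,\pi]$. By uniform convergence, this gives the
second inequality of Lemma \ref{LemProfile} for large $\ell$.

For the first one, \eqref{cl} and \eqref{mean} show that $\ell_1\to\frac13\sin^2\alpha$, while
$h_\infty(\alpha)=\frac13\sin^2\alpha+\frac23\sin^4\alpha$. Hence
\[
h(\alpha)-\ell_1\longrightarrow\tfrac23\sin^4\alpha>0,
\]
which completes the proof. \qed

\end{document}
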